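# Solovay's problem on complete second-order theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $V=L$, then every recursively axiomatized complete second-order theory is categorical. This answers a question raised by Solovay in 2006. The same holds for $n$-th order logic and for simple type theory. In $L[U]$ we prove categoricity for all such second-order theories with a model of size at most the measurable cardinal, which is the optimal bound. Finally, without large cardinals, we construct a model in which all finitely axiomatized complete second-order theories are categorical but some recursively axiomatized ones are not.

## 1. Introduction

Vocabularies are finite, and higher-order logic has its full semantics. A theory is a set of sentences. It is *complete* if it has a model and all its models satisfy the same sentences. It is *categorical* if all its models are isomorphic. The question whether completeness implies categoricity goes back to Fraenkel and Carnap in the 1920s (see [AR]). For arbitrary theories the answer is negative by counting, so one asks about theories whose axioms can be written down.

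### Previous results

* Marek [Ma] (for ordinals) and Ajtai [Aj] proved that if $V=L$, then second-order equivalent *countable* structures are isomorphic. Keskinen [Ke] obtained analogues for uncountable structures in *infinitary* second-order logic. Hyttinen, Kangas and Väänänen [HKV] connected characterizability in that logic with Shelah's Main Gap.
* Solovay [So], responding to a question of Koskensilta, proved that if $V=L$, then every *finitely* axiomatized complete second-order theory is categorical. He showed that this can fail in a forcing extension. For *recursively* axiomatized complete theories in $L$, he proved that all models have the same cardinality, and he left their categoricity open.
* Saarinen, Väänänen and Woodin [SVW] extended Solovay's theorem on finite theories to $L[U]$, the canonical inner model with a measurable cardinal $\kappa$. They showed that the recursive version fails in $L[U]$ at every second-order characterizable cardinal above $\kappa$. They also showed that it fails for countable models under projective determinacy. They left open both Solovay's problem and the corresponding problem in $L[U]$ below $\kappa$.

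### New results

Our positive results cover all *definably axiomatized* theories, meaning those whose set of axioms is second-order definable in one of their models (see §2). Every recursive, arithmetical or analytical set of axioms qualifies.

**Theorem A.** *Assume $V=L$. Every definably axiomatized complete second-order theory is categorical. In particular, every recursively axiomatized complete second-order theory is categorical. The latter statement also holds for $n$-th order logic, for each $n\ge2$, and for simple type theory.*

**Theorem B.** *Assume $V=L[U]$, where $U$ is a normal measure on $\kappa$. Every definably axiomatized complete second-order theory with a model of size at most $\kappa$ is categorical.*

The bound is optimal, since the counterexamples of [SVW, Theorem 2] occur already at $\kappa^+$.

Solovay's argument for finite theories needs only suitably definable well-orders. The next theorem shows that these do not suffice for Theorem A. It also separates the finite and recursive problems from the consistency of ZFC alone, whereas the separation in [SVW] uses a measurable cardinal.

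**Theorem C.** *There is a cardinal-preserving forcing extension of $L$ satisfying GCH and the following.*

1. *A single parameter-free formula defines a well-order of $H(\lambda^+)$ over $H(\lambda^+)$, for every infinite cardinal $\lambda$.*
2. *Every finitely axiomatized complete second-order theory is categorical.*
3. *Every second-order sentence with at least $\aleph_2$ non-isomorphic models of size $\aleph_3$ belongs to a recursive complete theory with exactly $\aleph_2$ models up to isomorphism.*

### Method

Our proofs have two halves, each with a loose parallel in [HKV].

On the structure side, [HKV, Theorem 3.3] uses second-order quantifiers to make ordinals available as parameters. It then identifies a model through a skeleton over which the model is prime. We work inside $H(\lambda^+)$: our skeleton is a finite set of ordinals, and the prime model is its Skolem hull. The main step is Lemma 3, which shows that a minimal skeleton defines a truth predicate for the relevant smaller skeletons. That lemma is modelled on the solidity of standard parameters in fine structure theory [MS], but its proof uses no fine structure.

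On the non-structure side, [HKV, Theorem 3.1] uses the fact that a bounded part of a generic set decides a given second-order sentence, so that the later bits can be changed freely. We use the free bits to record the decisions, as in Friedberg's jump inversion [Fr].

## 2. Preliminaries

A complete theory with a finite model is categorical, so we consider only infinite structures. We identify formulas with their Gödel numbers.

For an infinite cardinal $\lambda$, put $\mathcal H_\lambda=(H(\lambda^+),\in)$. This is a model of $\mathrm{ZFC}^-$ (set theory without Power Set, with Collection), and $\lambda$ is its largest cardinal. *Definable* means definable without parameters unless parameters are mentioned.

**Fact 1.** *For each vocabulary there are recursive maps $\sigma\mapsto\sigma^\flat(v)$, from second-order sentences to $\in$-formulas, and $\varphi(v)\mapsto\varphi^\sharp$, in the other direction, with the following property. For every infinite cardinal $\lambda$ and every structure $\mathfrak A$ with universe $\lambda$,*
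$$\mathfrak A\models\sigma\iff\mathcal H_\lambda\models\sigma^\flat(\mathfrak A),$$
$$\mathfrak A\models\varphi^\sharp\iff\mathcal H_\lambda\models\varphi(\mathfrak B)\text{ for some }\mathfrak B\cong\mathfrak A\text{ with universe }\lambda.$$

This is standard. All relations on $\lambda$ belong to $\mathcal H_\lambda$. Conversely, elements of $\mathcal H_\lambda$ are coded by well-founded relations on the universe of $\mathfrak A$, and equality and membership of the coded sets are second-order expressible.

A theory $T$ is *definably axiomatized* if there are a formula $\delta(n,v)$ and a model $\mathfrak A$ of $T$, of size $\lambda$ say, such that
$$T=\{n<\omega:\mathcal H_\lambda\models\delta(n,\mathfrak B)\}$$
for every $\mathfrak B\cong\mathfrak A$ with universe $\lambda$. If $T$ is complete, the same $\delta$ works for every model of $T$. To see this, apply $\sharp$ to $\delta(n,v)$ and to $\neg\delta(n,v)$ for each fixed $n$.

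The next lemma is due to Solovay [So] for recursive theories in $L$.

**Lemma 2 (GCH).** *All models of a definably axiomatized complete theory $T$ have the same cardinality.*

*Proof.* Let $\varphi(v)$ say: there are an infinite cardinal $\mu$ whose power set exists, and a structure on $\mu$ that satisfies every second-order sentence $n$ for which $\delta(n,v)$ holds.

By GCH, $\mathcal P(\mu)\in\mathcal H_\lambda$ exactly when $\mu<\lambda$. In that case $\mathcal H_\lambda$ correctly computes second-order satisfaction for structures on $\mu$. So a model of $T$ satisfies $\varphi^\sharp$ exactly when $T$ has a smaller model. A model of least size does not satisfy $\varphi^\sharp$. By completeness, no model of $T$ does. ∎

## 3. Types with a definable axiomatization

Call an infinite cardinal $\lambda$ *condensing* if the following hold.

* **(C1)** There is a surjection from $\lambda^+$ onto $\mathcal H_\lambda$ that is definable over $\mathcal H_\lambda$.
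* **(C2)** Whenever $X\preccurlyeq Y\preccurlyeq\mathcal H_\lambda$, with transitive collapses $\bar X$ and $\bar Y$, either $\bar X=\bar Y$ or $\bar X\in\bar Y$.

Throughout this section $\lambda$ is condensing and $\mathcal H=\mathcal H_\lambda$.

Write $\operatorname{tp}(a)$ for the set of formulas $\varphi(v)$ true of $a$ in $\mathcal H$. Write $\operatorname{Hull}(A)$ for the set of elements definable in $\mathcal H$ from finitely many members of $A$. By (C1), $\mathcal H$ has a definable well-order, so $\operatorname{Hull}(A)\preccurlyeq\mathcal H$.

Definable functions are taken to be total, with default value $\emptyset$. If $s$ is a finite set of ordinals, then $\operatorname{Hull}(s)$ consists of the values $f(s)$ of definable functions $f$. If $\operatorname{tp}(a)=\operatorname{tp}(b)$ and $f$ is definable, then $\operatorname{tp}(f(a))=\operatorname{tp}(f(b))$.

For distinct finite sets of ordinals, put
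$$u<^*s\iff\max(u\mathbin\triangle s)\in s.$$
This is a well-order. It is the lexicographic order on decreasing enumerations, with a proper initial segment counted as smaller.

Call a finite set $s\subseteq\lambda^+$ a *skeleton* if there is no $u<^*s$ with $s\in\operatorname{Hull}(u)$. Equivalently, $s$ satisfies $\forall u<^*v\,(f(u)\ne v)$ for each definable $f$. Thus being a skeleton depends only on the type.

**Lemma 3.** *Let $s$ be a skeleton, let $\beta\in s$, and put $p=s\setminus(\beta+1)$. Then the set*
$$S=\{(\varphi,q):q\in[\beta]^{<\omega}\text{ and }\mathcal H\models\varphi(p\cup q)\}$$
*belongs to $\operatorname{Hull}(s)$. Here $\varphi$ ranges over all formulas with one free variable.*

*Proof.* Put
$$Y=\operatorname{Hull}(s),\qquad X=\operatorname{Hull}\bigl(p\cup(Y\cap\beta)\bigr).$$
Then $X\preccurlyeq Y\preccurlyeq\mathcal H$ and $X\cap\beta=Y\cap\beta$. Let $\pi_X:X\to\bar X$ and $\pi_Y:Y\to\bar Y$ be the transitive collapses. They agree on $Y\cap\beta$ and map it onto $\bar\beta=\pi_Y(\beta)$. For each $\alpha\in p$, comparing the order types of $X\cap\beta$, $X\cap\alpha$ and $Y\cap\alpha$ gives
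$$\bar\beta\le\pi_X(\alpha)\le\pi_Y(\alpha).\tag{1}$$

We first show that $\bar X\ne\bar Y$. Suppose they are equal. Then $\bar s=\pi_Y(s)$ belongs to $\bar X$. By the definition of $X$, there are a definable $f$ and a finite $\bar q\subseteq\bar\beta$ such that
$$\bar X\models\bar s=f(\bar u),\qquad\text{where }\bar u=\pi_X(p)\cup\bar q.$$
List $p$ as $\alpha_1>\dots>\alpha_k$, allowing $k=0$. The decreasing enumeration of $\bar s$ begins with
$$\pi_Y(\alpha_1),\dots,\pi_Y(\alpha_k),\bar\beta.$$
That of $\bar u$ consists of $\pi_X(\alpha_1),\dots,\pi_X(\alpha_k)$, followed by zero or more ordinals below $\bar\beta$. By (1), $\bar u<^*\bar s$. Since $\bar X=\bar Y$, we obtain
$$\bar Y\models\exists u<^*\bar s\ (f(u)=\bar s).$$
By elementarity the same holds of $s$ in $\mathcal H$. This contradicts the assumption that $s$ is a skeleton.

By (C2), therefore, $\bar X\in\bar Y$. Since $\bar Y$ is a transitive model of $\mathrm{ZFC}^-$, it contains the satisfaction relation of $\bar X$. Hence it contains
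$$\bar S=\{(\varphi,\bar q):\bar q\in[\bar\beta]^{<\omega}\text{ and }\bar X\models\varphi(\pi_X(p)\cup\bar q)\}.$$
Let $S'=\pi_Y^{-1}(\bar S)\in Y$. By elementarity, $S'$ is a set of pairs $(\varphi,q)$ with $q\in[\beta]^{<\omega}$.

Fix a formula $\varphi$. If $q\in Y\cap[\beta]^{<\omega}$, then $q\in X$ and $\pi_X(q)=\pi_Y(q)$. Consequently
$$(\varphi,q)\in S'\iff(\varphi,\pi_Y(q))\in\bar S\iff\bar X\models\varphi(\pi_X(p\cup q))\iff\mathcal H\models\varphi(p\cup q).$$
For this fixed $\varphi$, the statement
$$\forall q\in[\beta]^{<\omega}\ \bigl((\varphi,q)\in S'\leftrightarrow\varphi(p\cup q)\bigr)$$
is first-order, with parameters $S',p,\beta\in Y$. It has no counterexample in $Y$, so it holds in $\mathcal H$. Since $\varphi$ was arbitrary, $S=S'\in Y$. ∎

**Theorem 4.** *Let $a\in\mathcal H$, and let $\Gamma\subseteq\operatorname{tp}(a)$ be definable from $a$ in $\mathcal H$. Suppose that every realization of $\Gamma$ in $\mathcal H$ has the same type as $a$. Then $a$ is the only realization of $\Gamma$ in $\mathcal H$.*

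*Proof.* Suppose that $b\ne a$ also realizes $\Gamma$. By (C1) there is a $<^*$-least finite $s\subseteq\lambda^+$ with $a\in\operatorname{Hull}(s)$. By minimality, $s$ is a skeleton. Choose a definable $f$ with $f(s)=a$. Let $g(x)$ be the $<^*$-least $u$ with $f(u)=x$, if there is one. Then $g$ is definable and $g(a)=s$.

Put $t=g(b)$. Since $a$ and $b$ have the same type, so do $s$ and $t$, and $f(t)=b$. Thus $t$ is a skeleton different from $s$. Moreover, the definition of the set $\Gamma\subseteq\omega$ from $a$ defines the same set from $b$. Interchanging $(a,s)$ and $(b,t)$ if necessary, we may assume that $t<^*s$.

Consider the set of formulas
$$\Delta=\{\varphi(f(v)):\varphi\in\Gamma\}\cup\{g(f(v))=v\}.$$
It is obtained effectively from $\Gamma$, so $\Delta\in\operatorname{Hull}(s)$. Both $s$ and $t$ realize $\Delta$. If $u$ is any realization of $\Delta$, then $f(u)$ has the type of $a$, and so $u=g(f(u))$ has the type of $s$.

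Let $\beta=\max(s\mathbin\triangle t)$, which belongs to $s$. Let $p$ and $S$ be as in Lemma 3. The set
$$R=\{p\cup q:q\in[\beta]^{<\omega}\text{ and }(\varphi,q)\in S\text{ for all }\varphi\in\Delta\}$$
is definable from $p,\beta,S,\Delta$. By Lemma 3 it belongs to $\operatorname{Hull}(s)$. It contains $t$, and all its members realize $\Delta$ and are $<^*s$. Taking its $<^*$-least member, we obtain a definable function $h$ with
$$h(s)<^*s\qquad\text{and}\qquad\operatorname{tp}(h(s))=\operatorname{tp}(s).$$

Now let $r$ be the $<^*$-least realization of $\operatorname{tp}(s)$. Then $h(r)<^*r$ and $\operatorname{tp}(h(r))=\operatorname{tp}(h(s))=\operatorname{tp}(s)$. This contradicts the choice of $r$. ∎

The last paragraph is the well-founded case of Ehrenfeucht's lemma; see [FGH].

**Corollary 5 (GCH).** *If $\lambda$ is condensing, then every definably axiomatized complete second-order theory $T$ with a model of size $\lambda$ is categorical.*

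*Proof.* By Lemma 2, all models of $T$ have size $\lambda$. Call a structure *canonical* if its universe is $\lambda$ and it is least, in the definable well-order of $\mathcal H$, among its isomorphic copies with that universe. Let $\operatorname{can}(v)$ express this. Every structure of size $\lambda$ has exactly one canonical copy.

For a canonical structure $a$, Fact 1 gives
$$\mathcal H\models\varphi(a)\iff a\models(\operatorname{can}\wedge\varphi)^\sharp.$$
Since $T$ is complete, all its canonical models therefore have the same type in $\mathcal H$. They are exactly the realizations of
$$\Gamma=\{\operatorname{can}(v)\}\cup\{\sigma^\flat(v):\sigma\in T\}.$$
Since $T$ is definably axiomatized, $\Gamma$ is definable from any one of them. By Theorem 4 there is only one. ∎

## 4. Proof of Theorem A

Assume $V=L$.

### Second-order logic

GCH holds, and $\mathcal H_\lambda=L_{\lambda^+}$ for every infinite cardinal $\lambda$. The canonical enumeration of $L_{\lambda^+}$ gives (C1).

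If $X\preccurlyeq Y\preccurlyeq L_{\lambda^+}$, then Gödel's condensation lemma gives $\bar X=L_\gamma$ and $\bar Y=L_{\gamma'}$ for some $\gamma,\gamma'$. Since $X\subseteq Y$, we have $\gamma\le\gamma'$, which gives (C2).

Thus every infinite cardinal is condensing, and Corollary 5 applies. This settles Solovay's problem.

### Logic of order $n$

By GCH, Fact 1 holds for $n$-th order logic with $\mathcal H_\lambda$ replaced by $\mathcal H_{\lambda^{+(n-2)}}$. In that structure $\lambda$ is definable, and so is $n$-th order satisfaction for structures of size less than $\lambda$. The proofs of Lemma 2 and Corollary 5 now apply, using Theorem 4 at the cardinal $\lambda^{+(n-2)}$.

### Simple type theory

Here sentences of all finite orders are allowed. Let $T$ be recursive and complete.

*Cardinality.* Every infinite cardinal is uniquely of the form $\mu^{+k}$, where $k<\omega$ and $\mu$ is an infinite non-successor cardinal. Each value of $k$ is expressed by a sentence. So if $T$ has models of sizes $\lambda<\lambda'$, then $\lambda^{+\omega}\le\lambda'$.

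Consider the statement "$T$ has a model of some size $\nu$ such that $\nu^{+\omega}$ is at most my size". It is second-order expressible by Fact 1, because the full type structure over $\nu$ has size $\nu^{+\omega}$. It would be true at $\lambda'$ and false in a model of least size. Hence all models of $T$ have the same size $\lambda=\mu^{+k}$.

*Setting.* Let $W=L_{\lambda^{+\omega}}$, with constants $c_n=L_{\lambda^{+n}}$ for $n<\omega$. We repeat §3 in $W$, using only bounded formulas of this expanded language for types and hulls. Skeletons are still finite subsets of $\lambda^+$. Definable functions are maps from $c_1$ to some $c_n$ defined by bounded formulas.

Bounded formulas about a structure on $\lambda$ translate effectively into sentences of finite order, and conversely, as in Fact 1. So the proofs of Theorem 4 and Corollary 5 are unchanged, with all realizations taken in $c_1$. It remains to check the use of condensation in Lemma 3.

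*Condensation.* Every hull $X$ is $\Sigma_1$-elementary in $W$. Indeed, a witness to a bounded formula lies in some $c_n$, and the $<_L$-least witness in $c_n$ has a bounded definition. So the collapse $\pi$ maps $X$ onto some $L_\gamma$.

The ordinal $\pi(\mu)$ is the largest infinite non-successor cardinal of $L_\gamma$, and the cardinals of $L_\gamma$ above it are exactly the $\pi(\mu^{+m})$ for $0<m<\omega$. Also $\pi(c_n)=L_{\pi(\mu^{+(k+n)})}$. Thus the sequence of collapsed constants is definable over $L_\gamma$, by a definition independent of $X$.

Now take $X\subseteq Y$ as in Lemma 3. If their collapses have the same height, they are equal as structures for the expanded language, and we reach the same contradiction as before. Otherwise $\bar X\in\pi_Y(c_n)$ for some $n\ge1$. This transitive model of $\mathrm{ZFC}^-$ contains $\bar X$ and its sequence of constants, so it contains $\bar S$. The final step of Lemma 3 transfers only a bounded statement, and so it is unchanged. ∎

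## 5. Proof of Theorem B

Assume $V=L[U]$. GCH holds by Silver [Si1]. We show that every infinite cardinal $\lambda<\kappa$ is condensing.

A *premouse* is a structure $M=(L_\alpha[D],\in,D)$, with $D\in M$, that satisfies $\mathrm{ZFC}^-$ and "$D$ is a normal measure on $\kappa_M$". It is a *mouse* if all its iterated ultrapowers $M_\theta$ are well-founded. It is *above* $\eta$ if $\kappa_M>\eta$. Write $<_M$ for its canonical well-order.

We use the following classical facts about iterated ultrapowers ([Ku]; see [Ka, §§19–20]).

* **(M1)** A premouse is a mouse if its iterates of countable length are well-founded. In particular, being a mouse is definable over $\mathcal H_\lambda$.
* **(M2)** For a mouse $M$, the iteration map $M\to M_\theta$ is elementary and is the identity below $\kappa_M$. The two models have the same subsets of $\kappa_M$. If $\theta>|M|$ is regular and $F$ is the club filter on $\theta$, then $M_\theta=(L_\gamma[F],\in,F\cap L_\gamma[F])$ for some $\gamma$.
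* **(M3)** If a premouse $M$ embeds elementarily into a mouse $N$, then $M$ is a mouse, and $M_\theta$ embeds elementarily into $N_\theta$ for every $\theta$.

Fix a regular $\nu$ so large that $U\in L_\nu[U]$. Then $Q=(L_\nu[U],\in,U)$ contains every subset of $\kappa$. It is a mouse because $U$ is countably complete.

Part (a) of the next lemma is the comparison argument behind Silver's well-order of the reals [Si2].

**Lemma 6.** *Let $\eta<\kappa$, and let $M,N$ be mice above $\eta$.*

*(a) $(\mathcal P(\eta)\cap M,<_M)$ is an initial segment of $(\mathcal P(\eta),<_Q)$.*

*(b) If $M$ embeds elementarily into $N$, then $\mathcal P(\eta)\cap M\subseteq N$.*

*Proof.* Iterate $M$, $N$ and $Q$ to the same sufficiently large regular $\theta$. By (M2), this changes neither their subsets of $\eta$ nor the order of those subsets. The iterates are levels of a single hierarchy $L[F]$, so their canonical orders are initial segments of one another. Since $\mathcal P(\eta)\subseteq Q$, this proves (a).

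In case (b), (M3) shows that the height of $M_\theta$ is at most that of $N_\theta$. Hence $M_\theta\subseteq N_\theta$. ∎

**Lemma 7.** *Every infinite cardinal $\lambda<\kappa$ is condensing.*

*Proof.* We begin with two observations. First:

$(*)$ Every family of at most $\lambda$ subsets of $\lambda$ is included in a mouse above $\lambda$ that belongs to $\mathcal H_\lambda$.

To see this, collapse an elementary submodel of $Q$ of size $\lambda$ that includes $\lambda+1$ and the family.

Second, sets can be decoded from sets of ordinals. For a set of ordinals $A$, put $\alpha\mathrel E\beta$ if the Gödel code of $(\alpha,\beta)$ belongs to $A$. If $E$ is well-founded, let $\operatorname{dec}(A)=c(0)$, where $c(\beta)=\{c(\alpha):\alpha\mathrel E\beta\}$. Otherwise let $\operatorname{dec}(A)=\emptyset$. This operation is absolute for transitive models of $\mathrm{ZFC}^-$, and it maps $\mathcal P(\lambda)$ onto $\mathcal H_\lambda$.

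*Proof of (C1).* Put $e(\xi)=A$ if $A$ is the $\xi$-th subset of $\lambda$ in some mouse above $\lambda$ that belongs to $\mathcal H_\lambda$. By Lemma 6(a) and $(*)$, this enumerates $\mathcal P(\lambda)$ in order type $\lambda^+$. By (M1) it is definable over $\mathcal H_\lambda$. So $\operatorname{dec}\circ\,e$ witnesses (C1).

*Proof of (C2).* Let $X\preccurlyeq Y\preccurlyeq\mathcal H_\lambda$. The inclusions induce elementary maps $j:\bar X\to\bar Y$ and $k:\bar Y\to\mathcal H_\lambda$. Anything that $\bar X$ or $\bar Y$ regards as a mouse embeds elementarily into a true mouse, via $k\circ j$ or $k$. By (M3) it is therefore a mouse.

Let $\eta$ and $\zeta=j(\eta)$ be the largest cardinals of $\bar X$ and $\bar Y$. Then $\eta\le\zeta\le\lambda$. Put
$$I=\mathcal P(\eta)\cap\bar X.$$
By elementarity, $\bar X=\operatorname{dec}[I]$.

By $(*)$ and elementarity, every $A\in I$ belongs to a mouse $M\in\bar X$ above $\eta$. So $I$ is an initial segment of $(\mathcal P(\eta),<_Q)$, by Lemma 6(a). Moreover, $j$ embeds such an $M$ elementarily into the mouse $j(M)$, which is also above $\eta$. By Lemma 6(b), $A\in j(M)\subseteq\bar Y$. Thus
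$$I\subseteq\bar Y.$$

If $\eta=\zeta$ and $I=\mathcal P(\eta)\cap\bar Y$, then $\bar X=\operatorname{dec}[I]=\bar Y$, and we are done. In each of the two remaining cases we find a mouse $N\in\bar Y$ above $\eta$ with $I\subseteq N$.

* Suppose $\eta<\zeta$. By GCH and $(*)$, $\mathcal H_\lambda$ satisfies: for each $\alpha<\lambda$, some mouse above $\lambda$ contains every subset of $\alpha$. Apply the corresponding statement in $\bar Y$ to $\alpha=\eta$, and use $I\subseteq\bar Y$.
* Suppose $\eta=\zeta$ and there is $A\in(\mathcal P(\eta)\cap\bar Y)\setminus I$. Choose a mouse $N\in\bar Y$ above $\eta$ with $A\in N$. Both $I$ and $\mathcal P(\eta)\cap N$ are initial segments of $(\mathcal P(\eta),<_Q)$, and only the second contains $A$. Hence $I\subseteq N$.

Given such an $N$, the set $I$ is either $\mathcal P(\eta)\cap N$ or the set of $<_N$-predecessors, within $\mathcal P(\eta)\cap N$, of one of its members. So $I\in\bar Y$. By Replacement in $\bar Y$, we get $\bar X=\operatorname{dec}[I]\in\bar Y$. ∎

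Lemma 7 and Corollary 5 prove Theorem B for theories with a model of size less than $\kappa$.

The case of size $\kappa$ does not occur. Suppose $\mathfrak A\models T$ has universe $\kappa$, and let $i:V\to V'$ be the ultrapower map given by $U$. Then $i(T)=T$, and $V'$ contains $\mathfrak A$ and every relation on $\kappa$. So $V'$ satisfies that $T$ has a model of size less than $i(\kappa)$. By elementarity, $T$ has a model of size less than $\kappa$, contrary to Lemma 2. ∎

## 6. Proof of Theorem C

### The forcing

Work in $L$. We use a Suslin tree built by Jensen's method [Je], and include the standard construction for completeness. Longer nodes are stronger conditions, and products are ordered coordinatewise.

**Lemma 8.** *There is a nonempty tree $\mathbb T\subseteq2^{<\omega_3}$, closed under initial segments, such that:*

* **(T1)** *Each level has size at most $\aleph_2$. Each node has both immediate successors in $\mathbb T$ and has extensions on every higher level.*
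* **(T2)** *$\mathbb T$ is closed under unions of countable chains.*
* **(T3)** *For every dense open $D\subseteq\mathbb T\times\mathbb T$, there are unboundedly many $\alpha<\omega_3$ such that $D$ contains every pair of distinct nodes of length $\alpha$.*

*Proof.* Fix a bijection $e:\omega_3\to(2^{<\omega_3})^2$. In $L$, diamond holds on the ordinals below $\omega_3$ of cofinality $\omega_2$. So there are sets $D_\alpha$ such that, for every $D\subseteq(2^{<\omega_3})^2$, we have $D\cap e[\alpha]=D_\alpha$ for stationarily many $\alpha$ of cofinality $\omega_2$.

Build the levels recursively, starting from the empty sequence. At successor stages, add both immediate successors of each node. At limits of cofinality less than $\omega_2$, add the unions of all cofinal branches through the tree built so far. There are at most $\aleph_2^{\aleph_1}=\aleph_2$ of these. By closure at earlier stages, every node lies on one.

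Suppose $\operatorname{cf}(\alpha)=\omega_2$. The tree $\mathbb T_{<\alpha}$ built so far is closed under unions of chains of size less than $\aleph_2$. Enumerate it as $\langle u_i:i<\omega_2\rangle$. We simultaneously extend each $u_i$ to a sequence $b_i$ of length $\alpha$, meeting the following $\aleph_2$ requirements one at a time and taking unions at limit steps:

* for each $i$ and each $\gamma<\alpha$, the sequence $b_i$ has length at least $\gamma$;
* if $D_\alpha$ is a dense subset of $(\mathbb T_{<\alpha})^2$, then for each $i\ne i'$ some pair of initial segments of $b_i$ and $b_{i'}$ belongs to $D_\alpha$.

Let level $\alpha$ consist of the $b_i$. This construction gives (T1) and (T2).

Let $D$ be dense open in $\mathbb T^2$. For club many $\alpha$, the set $D\cap e[\alpha]$ equals $D\cap(\mathbb T_{<\alpha})^2$ and is dense in $(\mathbb T_{<\alpha})^2$. Each such $\alpha$ at which $D$ is guessed witnesses (T3). ∎

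Let $\mathbb T$ be the $<_L$-least such tree. It is definable in $L_{\lambda^+}$, uniformly for all cardinals $\lambda\ge\omega_3$.

If $E\subseteq\mathbb T$ is dense open, then (T3) applied to $E\times E$ shows that
$$E\text{ contains all sufficiently long nodes.}\tag{2}$$
It follows that antichains have size at most $\aleph_2$, and that the intersection of $\aleph_2$ dense open sets is dense. So forcing with $\mathbb T$ adds no $\omega_2$-sequences of ordinals and preserves cardinals. Since $|\mathbb T|=\aleph_3$, it also preserves GCH.

### Parts (1) and (2)

Let $b:\omega_3\to2$ be any generic branch. We claim that $b$ is the only cofinal branch of $\mathbb T$ in $L[b]$.

Let $c$ be a cofinal branch, with a name $\dot c$ that some $u\subseteq b$ forces to be a cofinal branch. The set
$$D=\{(v,w):v\text{ is incompatible with }u,\text{ or }v\Vdash\check w\not\subseteq\dot c\}$$
is open. It is also dense: if $v$ is compatible with $u$, extend both to decide the value of $\dot c$ at the length of $w$, and extend $w$ by the other value. The pair $(b{\restriction}\alpha,c{\restriction}\alpha)$ never belongs to $D$. By (T3), $b{\restriction}\alpha=c{\restriction}\alpha$ for unboundedly many $\alpha$. So $c=b$.

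In $L[b]$ we have $\mathcal H_\lambda=L_{\lambda^+}$ for $\lambda\le\omega_2$, and $\mathcal H_\lambda=L_{\lambda^+}[b]$ for $\lambda\ge\omega_3$. In the second case $b$ is definable in $\mathcal H_\lambda$, as the unique cofinal branch of $\mathbb T$. The canonical well-orders of $L$ and $L[b]$ therefore give part (1).

Part (2) now follows by Solovay's argument. Let $\sigma$ be a complete sentence. By Lemma 2, all its models have the same size. Let $\varphi(v)$ say that $v$ is the least model of $\sigma$ whose universe is the largest cardinal. Then $\varphi^\sharp$ holds in one model of $\sigma$, and hence in all. So they are all isomorphic.

### Part (3)

We find a condition that forces (3). Work in $L$ again, and let $\langle\varphi_n(v):n<\omega\rangle$ be a recursive list of all $\in$-formulas with one free variable. Write $u\Vdash\varphi_n(\xi)$ if $u$ forces that $\varphi_n(\xi)$ holds in the $\mathcal H_{\omega_3}$ of the extension.

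That structure is the generic extension of $L_{\omega_4}$ by the set forcing $\mathbb T\in L_{\omega_4}$. By the forcing theorem, the relation $u\Vdash\varphi_n(\xi)$ is definable over $L_{\omega_4}$, by a formula computable from $n$.

Let $\gamma_n<\omega_3$ be the least ordinal above all $\gamma_m$ with $m<n$ such that every node of length $\gamma_n$ decides $\varphi_n(\xi)$ for every $\xi<\omega_2$. It exists by (2) and the regularity of $\omega_3$. Each $\gamma_n$ is definable in $L_{\omega_4}$ by a formula computable from $n$. Since the generic branch is also definable, there is a recursive sequence of sentences $\psi_n$ such that, for every generic $b$,
$$\mathcal H_{\omega_3}^{L[b]}\models\psi_n\iff b(\gamma_n)=1.$$

For each $\xi<\omega_2$, define nodes $u_n^\xi$ and a real $z_\xi\in2^\omega$ as follows.

* $u_0^\xi$ is the $<_L$-least node of length $\gamma_0$.
* $z_\xi(n)=1$ if $u_n^\xi\Vdash\varphi_n(\xi)$, and $z_\xi(n)=0$ if $u_n^\xi\Vdash\neg\varphi_n(\xi)$.
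* $u_{n+1}^\xi$ is the $<_L$-least node of length $\gamma_{n+1}$ that extends $u_n^\xi$ and has value $z_\xi(n)$ at $\gamma_n$.

By CH, there is a set $Z\subseteq\omega_2$ of size $\aleph_2$ on which $z_\xi$ is constant. By induction on $n$, the node $u_n^\xi$ is the same for all $\xi\in Z$. The union $u^*$ of these nodes belongs to $\mathbb T$ by (T2).

Take a generic $b\supseteq u^*$, and work in $L[b]$. By construction, every $\xi\in Z$ satisfies
$$\mathcal H_{\omega_3}\models\varphi_n(\xi)\leftrightarrow\psi_n\qquad\text{for all }n.\tag{3}$$
Since the $\psi_n$ are sentences, any two ordinals satisfying (3) have the same type in $\mathcal H_{\omega_3}$. Axiom schemes of this shape are also used in [SVW], where the right-hand sides come from a measure or from determinacy.

Let $\sigma$ have at least $\aleph_2$ non-isomorphic models of size $\aleph_3$. Using the well-order from part (1), define canonical structures as in Corollary 5. Let $\langle\mathfrak A_\xi:\xi<\omega_2\rangle$ list the first $\omega_2$ canonical models of $\sigma$ with universe $\omega_3$. This sequence is definable in $\mathcal H_{\omega_3}$. Let $\chi_n(v)$ say:

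> The largest cardinal is $\omega_3$, and $v=\mathfrak A_\xi$ for some $\xi<\omega_2$ such that $\varphi_n(\xi)\leftrightarrow\psi_n$.

Put
$$T=\{\sigma\}\cup\{\chi_n^\sharp:n<\omega\}.$$
This set is recursively enumerable. Replacing $\chi_n^\sharp$ by the conjunction of $n+1$ copies of itself makes it recursive.

The $\mathfrak A_\xi$ are pairwise non-isomorphic. So the models of $T$ are, up to isomorphism, exactly those $\mathfrak A_\xi$ for which $\xi$ satisfies (3). There are exactly $\aleph_2$ of these, since every $\xi\in Z$ qualifies.

Finally, for each second-order sentence $\rho$, the statement $\mathfrak A_\xi\models\rho$ is a first-order property of $\xi$ in $\mathcal H_{\omega_3}$. It therefore has the same truth value for all $\xi$ satisfying (3). Hence $T$ is complete. ∎

**Remark.** Let $T_0$ be a recursively axiomatized complete first-order theory that is unsuperstable, or is superstable and is deep or has DOP or OTOP. By Shelah's Main Gap theorem [Sh], $T_0$ has $2^{\aleph_3}$ non-isomorphic models of size $\aleph_3$. Its infinite models are defined by a single second-order sentence. So in the model of Theorem C, every such $T_0$ has a recursively axiomatized second-order completion that is not categorical. By Theorem A, it has none in $L$.
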